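# Cotype and weak cluster points: a plank theorem at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets proved that positive numbers $a_n$ are the norms of a sequence in Hilbert space with weak cluster point $0$ if and only if $\sum a_n^{-2}=\infty$. We prove that the same criterion holds in every infinite-dimensional Banach space of cotype 2. More generally, in a space of cotype $q$, every sequence with $\sum\|x_n\|^{-q'}<\infty$ is weakly closed. For $q>2$ this property characterizes cotype $q$. These results follow from a plank theorem with three functionals.

## 1. Known and new results

Spaces are real; complex spaces are covered by restricting scalars. We write $q'$ for the conjugate exponent of $q$. A Banach space $X$ has *cotype* $q\in[2,\infty)$ if
$$\Big(\sum\|u_i\|^q\Big)^{1/q}\le C_q(X)\Big(\mathbb E\Big\|\sum\pm u_i\Big\|^2\Big)^{1/2}$$
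for all finite families, with independent random signs. Let $q_X\in[2,\infty]$ be the infimum of the cotypes of $X$.

A positive sequence $(a_n)$ is *$X$-acceptable* if some sequence $x_n\in X$ with $\|x_n\|=a_n$ has $0$ as a weak cluster point. We say that $X$ has property $(W_p)$ if the set $\{x_n\}$ is weakly closed whenever $\sum\|x_n\|^{-p}<\infty$.

### Previous results

- Kadets [5] used Ball's complex plank theorem [2] to show that, in Hilbert space, acceptability is equivalent to $\sum a_n^{-2}=\infty$. He also proved that $\sum a_n^{-q'}=\infty$ implies acceptability when $\ell_q$ is finitely representable in $X$, for $2\le q\le\infty$ [5, Theorem 5.1].
- Every Banach space has $(W_1)$, by Ball's plank theorem [1]; see [5, 9].
- Shkarin proved that if $X^*$ has type $p>1$, then $X$ has $(W_r)$ for every $r<p$. See [9] for sequence spaces, [10, Lemma 5.4] for the general case, and also [3, Chapter 10].

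Shkarin's theorem is the strongest general result I know. It misses the endpoint $r=p$, which Kadets and Manskova [6, §2] record as open even for $X=\ell_q$, $2<q<\infty$. It also says nothing about spaces of trivial type, such as $\ell_1$, $L_1$ and the trace class.

### New results

We reach the endpoint, and we replace type $p$ of $X^*$ by the weaker assumption that $X$ has cotype $p'$.

**Theorem 1.** Let $X$ have cotype $q\in[2,\infty)$, and put $p=q'$. Let $x_n\in X\setminus\{0\}$ satisfy $\sum\|x_n\|^{-p}<\infty$, and let $b_n\in\mathbb R^3$. Then there is a linear map $F:X\to\mathbb R^3$ with
$$|Fx_n-b_n|\ge1\quad\text{for all }n,\qquad \|F\|\le C\Big(\sum\|x_n\|^{-p}\Big)^{1/p}.$$
The constant $C$ depends only on $q$ and $C_q(X)$.

**Theorem 2.** Let $X$ be an infinite-dimensional Banach space.

1. If $X$ has cotype $q$, then it has $(W_{q'})$.
2. For $2<q<\infty$, the space $X$ has $(W_{q'})$ **if and only if** it has cotype $q$.
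3. If $q_X<\infty$ and $X$ has cotype $q_X$, then $(a_n)$ is $X$-acceptable **if and only if** $\sum a_n^{-q_X'}=\infty$.
4. In all cases, $\sup\{p:X\text{ has }(W_p)\}=q_X'$.

Thus Kadets' criterion holds in every infinite-dimensional space of cotype 2. For infinite-dimensional $L_r$ spaces and Schatten classes $S_r$, $1\le r<\infty$, the exact criterion is $\sum a_n^{-\min(2,r')}=\infty$. This answers the question in [6, §2]. It also follows that the classes $\mathcal X$ and $\mathcal Y$ of [10, §5.2] both equal the class of spaces of finite cotype.

I do not claim part 2 for $q=2$, or a description of all acceptable sequences when $q_X$ is finite but not attained.

### Method

We improve $F$ by random corrections, measuring progress with a superharmonic function on $\mathbb R^3$. Cotype controls the cost of corrections that stay within a budget fixed in advance. The main step, Proposition 7, shows that such corrections suffice.

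Successive random corrections of summable cost go back to de Leeuw, Kahane and Katznelson. Section 2 adapts three known devices: maximizing a product of functionals (as in [8]), Maurey's extrapolation argument, and the cancellation of higher chaoses familiar from Pisier's and Bourgain's work on the Rademacher projection.

## 2. Two consequences of cotype

By weak* compactness, it suffices to prove Theorem 1 for finitely many vectors $x_1,\dots,x_N$. By Hahn–Banach, we may assume $\dim X<\infty$. Put
$$\nu_m=\|x_m\|^{-p},\qquad \sigma=\sum\nu_m.$$
By rescaling, it suffices to prove the following.

> $(\star)$ If $\sigma$ is a sufficiently small constant, there is $F$ with $\|F\|\le7$ and $|Fx_m-b_m|>1/4$ for all $m$.

Assume $\sigma\le1$. Constants $C$ may change from line to line and depend only on $q$ and $C_q(X)$. In particular, they do not depend on $N$ or $\sigma$.

Choose $v_n\in X^*$ with $v_n(x_n)=1$ and $\|v_n\|^p=\nu_n$. Set
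$$\ell_m=\sum_n v_n(x_m)^2\ge1.$$

Define $s\in(1,2)$ by $s'=2q$. We use two standard results.

**Maurey's theorem with Pietsch domination** [4, Chapters 2 and 11]. For every operator $u:\ell_\infty^N\to X$, there is a strictly positive probability vector $\lambda$ with
$$\|u\xi\|\le C\|u\|\Big(\sum\lambda_m|\xi_m|^{s'}\Big)^{1/s'}\quad\text{for all }\xi.\tag{1}$$

**Gaussian hypercontractivity.** The component $h_k$ of a function $h$ in the $k$-th Gaussian chaos satisfies $\|h_k\|_2\le(s-1)^{-k/2}\|h\|_s$.

**Lemma 3.** There are $f_0\in X^*$ with $\|f_0\|\le1$ and $\Lambda_m:=|f_0(x_m)|>0$, and a seminorm $|f|_*=(\sum\mu_m|f(x_m)|^s)^{1/s}$, such that
$$\Big(\sum_m\frac{\nu_m}{\sigma}\Big|\frac{f(x_m)}{\Lambda_m}\Big|^{1/2}\Big)^2\le|f|_*\le C\|f\|\qquad(f\in X^*).$$

*Proof.* In this proof, $\|\cdot\|_r$ refers to the probability measure $\bar\nu=\nu/\sigma$. Let $f_0$ maximize $\prod|f(x_m)|^{\bar\nu_m}$ on the unit ball of $X^*$. Put $Bf=(f(x_m)/f_0(x_m))_m$. For $\|f\|\le1$ and real $t$, maximality gives
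$$\sum\bar\nu_m\log|1+t(Bf)_m|\le\log(1+|t|)\le C|t|^{3/4}.$$
A standard Cauchy variable $\zeta$ satisfies $\mathbb E\log|1+\zeta y|=\frac12\log(1+y^2)$. Taking $t=\zeta/u$ and averaging gives $\bar\nu\{|Bf|\ge u\}\le Cu^{-3/4}$. Hence $\|Bf\|_{1/2}\le C\|f\|$ for all $f$.

Define $r$ and $\vartheta\in(0,1)$ by $1/r=2-1/s$ and $1=2\vartheta+(1-\vartheta)/s$. Let
$$\kappa=\inf_{h>0,\ \|h\|_r\le1}\ \sup_{\|f\|\le1}\|Bf/h\|_s<\infty.$$
For such $h$, Hölder's inequality gives $\|Bf\|_{1/2}\le\|Bf/h\|_s$, so $\kappa\ge1$. Choose $h$ for which the supremum is at most $2\kappa$, and put $B_1f=Bf/h^{1-\vartheta}$. Then
$$\|B_1f\|_1\le\|Bf\|_{1/2}^{\vartheta}\|Bf/h\|_s^{1-\vartheta}\le C\kappa^{1-\vartheta}\|f\|.$$
Apply (1) to $B_1^*$ and dualize. With $k=(\lambda/\bar\nu)^{1/s'}$, this gives
$$\|k\|_{s'}=1,\qquad \|B_1f/k\|_s\le C\kappa^{1-\vartheta}\|f\|.$$
Since $1/s'+(1-\vartheta)/r=1/r$, we have $\|kh^{1-\vartheta}\|_r\le1$. Therefore $\kappa\le C\kappa^{1-\vartheta}$, and so $\kappa\le C$. Take $|f|_*=\|Bf/h\|_s$. ∎

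**Lemma 4.** Let $y_i\in X^*$ be a finite family and $w=(\sum\|y_i\|^p)^{1/p}$. Let $\gamma_i$ be independent standard Gaussians. For every integer $d\ge1$ and $0<\varepsilon\le\sqrt{s-1}/2$, there is an $X^*$-valued function $f$ of $(\gamma_i)$ with
$$\mathbb E\|f\|\le C_d\,w/\varepsilon,\qquad \mathbb E\Big|f-\sum\gamma_iy_i\Big|_*\le C_d\,\varepsilon^dw.$$
Here $C_d$ may also depend on $d$.

*Proof.* The cotype inequality also holds with Gaussians in place of signs. Hence the functional $\sum\gamma_iu_i\mapsto\sum y_i(u_i)$ has norm at most $Cw$ on its domain in $L_2(X)$. Hahn–Banach gives $\Xi\in L_2(X^*)$ with $\|\Xi\|_2\le Cw$ and $\mathbb E\gamma_i\Xi=y_i$.

Let $N_t$ be the Mehler operator. It multiplies the $k$-th chaos by $t^k$ and is a contraction on $L_2(X^*)$. Choose $\beta_1,\dots,\beta_{d+1}$ with $\sum_i\beta_i i^{-k}=\mathbf 1_{k=1}$ for $0\le k\le d$, and set
$$f=\varepsilon^{-1}\sum_i\beta_iN_{\varepsilon/i}\Xi.$$
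The first estimate follows. For $h=\Xi(x_m)$, hypercontractivity gives
$$\Big\|f(x_m)-\sum\gamma_iy_i(x_m)\Big\|_s\le C_d\sum_{k>d}\varepsilon^{k-1}\|h_k\|_2\le C_d\varepsilon^d\|h\|_s.$$
Take $s$-th powers, sum with weights $\mu_m$, and use $|\Xi|_*\le C\|\Xi\|$. ∎

With $d=1$ and fixed $\varepsilon$, the two lemmas give $\mathbb E|\sum\gamma_nv_n|_*\le C$. Since $\sum_n\gamma_nv_n(x_m)$ is Gaussian with variance $\ell_m$, Lemma 3 yields
$$\sum_m\nu_m\ell_m^{1/4}\Lambda_m^{-1/2}\le C\sigma.\tag{2}$$

## 3. The potential

On $\mathbb R^3$, put $U(z)=(1+|z|^2)^{-1/4}$. This function is 1-Lipschitz and at most 1. The formula
$$-\Delta(1+|z|^2)^{-\beta/2}=\beta\,\frac{3+(1-\beta)|z|^2}{(1+|z|^2)^{\beta/2+2}}$$
shows that $U$ and $U^2$ are superharmonic, and that $-\Delta U$ is comparable to $U/(1+|z|^2)$.

If $g$ is a standard Gaussian vector in $\mathbb R^3$, Newton's theorem gives, for all $z$ and $\lambda>0$,
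$$\mathbb EU(z+\lambda g)\le(\mathbb E|z+\lambda g|^{-1})^{1/2}\le(2/\pi)^{1/4}\lambda^{-1/2}.\tag{3}$$

A *Gaussian sequence* for a finite filtration $(\mathcal F_i)$ consists of standard Gaussian vectors $g_i\in\mathbb R^3$, with $g_i$ measurable for $\mathcal F_i$ and independent of $\mathcal F_{i-1}$.

**Lemma 5.** Let $Y=\sum\zeta_ig_i$, where $(g_i)$ is a Gaussian sequence and the scalars $\zeta_i$ are bounded and predictable. Fix $z\in\mathbb R^3$, and put
$$Q=\sum\zeta_i^2,\qquad \rho=(1+|z|^2)^{1/2},\qquad \alpha=\mathbb E\min(1,Q/\rho^2).$$

(i) We have $\mathbb EU(z+Y)^2\le U(z)^2$, $\ \mathbb E\min(1,|Y|^2/\rho^2)\le C\alpha$, and
$$C^{-1}\alpha\le1-\frac{\mathbb EU(z+Y)}{U(z)}\le C\alpha.$$

(ii) For $0<\varepsilon\le1/4$ there is a function $\phi$, depending only on $z$ and $\varepsilon$, such that $\phi(0)=1$, its derivatives of orders $0$ to $3$ are bounded by $C\varepsilon^{-4}$, and
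$$\mathbb E\Big|\frac{U(z+Y)}{U(z)}-\phi(Y/\rho)\Big|\le C\sqrt\varepsilon\,\alpha.$$

*Proof.* Interpolate the $g_i$ by independent Brownian bridges. This gives a continuous martingale $Y(t)$ with quadratic covariation $Q(t)I_3$, ending at $Y$. Both $U(z+Y(t))$ and its square are bounded supermartingales. Stopping when $Q(t)=\rho^2$ and using Doob's inequality gives
$$\mathbb E\min\big(1,\sup_t|Y(t)|^2/\rho^2\big)\le13\alpha.$$

Let $\Omega_0$ be the event that $|Y(t)|$ reaches $\rho/2$. Let $t_0$ be the first such time, or the final time outside $\Omega_0$. Put
$$\alpha_0=\mathbb EQ(t_0)/\rho^2=\mathbb E|Y(t_0)|^2/(3\rho^2).$$
Then $\alpha_0\le C\alpha$, $\ \Pr(\Omega_0)\le12\alpha_0$, and $\alpha\le\alpha_0+\Pr(\Omega_0)$. Thus $\alpha_0$ and $\alpha$ are comparable.

By Itô's formula, the expected decrease of $U$ up to $t_0$ is comparable to $U(z)\alpha_0$. Its expected decrease after $t_0$ lies between $0$ and $CU(z)\Pr(\Omega_0)$. This proves (i).

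For (ii), let $u(y)=(\rho^{-2}+|z/\rho+y|^2)^{1/2}$, so that $U(z+\rho y)/U(z)=u(y)^{-1/2}$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $\phi=u^{-1/2}\chi(u/\varepsilon)$. The derivative bounds follow from $|\nabla^ku|\le Cu^{1-k}$.

At $y=Y/\rho$, we have
$$0\le u^{-1/2}-\phi\le\sqrt{2\varepsilon}\,u^{-1}\mathbf 1_{\Omega_0}.$$
Optional stopping for $U^2$ gives $\mathbb E(u^{-1}\mathbf 1_{\Omega_0})\le2\Pr(\Omega_0)\le C\alpha$. ∎

## 4. Schemes and their payoffs

A **scheme** is a Gaussian sequence together with predictable instructions. The $i$-th instruction is one of the following:

- *use the index $n$*, in which case $h_i=v_n$;
- *take a free step of size $\lambda\in[0,1]$*, in which case $h_i=\lambda f_0$.

The scheme's displacement is the random operator $Zx=\sum_i h_i(x)g_i$. Write
$$Y_m=Zx_m,\qquad Q_m=\sum_i h_i(x_m)^2.$$
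Let $t_n$ be the number of uses of $n$, and let $L$ be the total size of the free steps. A *subscheme* is obtained by predictably replacing some instructions by free steps of size zero.

A **state** is a pair $(F,\tau)$, where $F:X\to\mathbb R^3$ is linear and $\tau\in\mathbb Z_{\ge0}^N$. Write $z_m=Fx_m-b_m$. Any scheme can be run from any state, and leads to $(F+Z,\tau+t)$.

We work at levels $j\ge j_0$, where $j_0\ge80$ is a sufficiently large constant. Define
$$\Gamma_j=2^{j^2},\qquad c_j=\frac1{40}-\frac1j,\qquad \delta_j=\exp(-1.01^j),$$
$$\theta_{m,j}(k)=\max(1,\ell_m/\Gamma_j)^{1/16}(\ell_m+k)^{1/16},\qquad \psi_j(k)=\sum_{i=1}^k\min(i,\Gamma_j)^{1/16}.$$
Note that $\delta_{j+1}=\delta_j^{1.01}$. Any fixed positive power of $1/\delta_j$ eventually exceeds any fixed power of $\Gamma_{j+1}$. Also,
$$1\le\theta_{m,j+1}(k)\le\theta_{m,j}(k)\le(\ell_m+k)^{1/8},\qquad 0\le\theta_{m,j}(k+t)-\theta_{m,j}(k)\le t^{1/8}.\tag{4}$$

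The **payoff** of a scheme at a state is $\pi_j=G_j-I_j-c_jP_j$, where
$$\begin{aligned}
G_j&=\sum_m\nu_m\theta_{m,j}(\tau_m)\big(U(z_m)-\mathbb EU(z_m+Y_m)\big),\\
I_j&=\sum_m\nu_m\mathbb E\big[(\theta_{m,j}(\tau_m+t_m)-\theta_{m,j}(\tau_m))\,U(z_m+Y_m)\big],\\
P_j&=\sum_m\nu_m\mathbb E\big[\psi_j(\tau_m+t_m)-\psi_j(\tau_m)\big]+\Gamma_j^{1/16}\,\mathbb EL.
\end{aligned}$$
We call $P_j$ the *price*. Every summand of $G_j$ is nonnegative, and
$$0\le I_j\le\sum\nu_m\mathbb Et_m\le P_j\le P_{j+1}.$$
The difference $G_j-I_j$ is the expected decrease of $\sum\nu_m\theta_{m,j}(\tau_m)U(z_m)$. Consequently, payoffs add when schemes are concatenated.

Let $D_j(F,\tau)$ be the supremum of the payoffs of all schemes. Then
$$0\le D_j(F,\tau)\le\sum\nu_m\theta_{m,j}(\tau_m)U(z_m).\tag{5}$$
For every scheme $\mathcal S$,
$$\mathbb ED_j(F+Z,\tau+t)\le D_j(F,\tau)-\pi_j(\mathcal S).\tag{6}$$
To prove (6), note that each scheme's payoff is continuous in the state. By the Lindelöf property, $D_j$ is the supremum over a countable list of schemes, which we start with the empty scheme. After $\mathcal S$, run the best of the first $k$ schemes on the list, using fresh randomness. The combined payoff is at most $D_j(F,\tau)$. Now let $k\to\infty$.

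A small value of $D_j$ gives the conclusion we want:
$$|z_m|\le1/4\quad\Longrightarrow\quad D_j(F,\tau)\ge\nu_m/40.\tag{7}$$
Indeed, by (3), a single use of $m$ then has payoff at least
$$\nu_m\theta_{m,j}(\tau_m)\Big[(16/17)^{1/4}-2^{1/16}(2/\pi)^{1/4}-\frac1{40}\Big]\ge\frac{\nu_m}{40}.$$

In the next two sections, fix $j$ and write
$$\delta=\delta_j,\qquad \eta=\delta^{1.02}.$$
A scheme is **cheap** if there are deterministic integers $\bar t_n$ such that, almost surely,
$$t_n\le\bar t_n\ \text{ for all }n,\qquad \sum\nu_n\bar t_n\le\delta^{1/3},\qquad L\le\delta^{1/3}.$$

## 5. Carrying out a cheap scheme

**Proposition 6.** Suppose that $\sum\nu_n\tau_n\le1$ and that some cheap scheme has $\pi_j>\eta$ at $(F,\tau)$. Then there is a state $(F',\tau')$ with $\sum\nu_n(\tau_n'-\tau_n)\le\delta^{1/3}$ and
$$D_j(F',\tau')+\delta^{0.99}\|F'-F\|\le D_j(F,\tau)-\eta/2.$$

*Proof.* **Replacing the displacement by a small operator.** Let $\mathcal F$ be the final $\sigma$-field of the scheme. Temporarily append steps so that each $n$ is used exactly $\bar t_n$ times. Let $g_{n,i}$ be the Gaussian vector at the $i$-th use of $n$.

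For deterministic vectors $\xi_{n,i}$, the exponential martingale gives
$$\mathbb E\exp\Big(\sum\langle\xi_{n,i},g_{n,i}\rangle-\tfrac12\sum|\xi_{n,i}|^2\Big)=1.$$
Hence the $g_{n,i}$ are independent standard Gaussian vectors. The non-free part of the original displacement is $\mathbb E[\sum v_n(\cdot)g_{n,i}\mid\mathcal F]$.

Apply Lemma 4 in each of the three coordinates, with $v_n$ repeated $\bar t_n$ times. Here $w\le\delta^{1/6}$, and we take $\varepsilon=\delta^{1/12}$ and $d=600$. Condition on $\mathcal F$ and use Lemma 3. We obtain an $\mathcal F$-measurable operator $W$ such that
$$\mathbb E\|Z+W\|\le C\delta^{1/12},\qquad \sum\nu_m\varepsilon_m\le C\delta^{25},\tag{8}$$
where $\varepsilon_m=\mathbb E|Wx_m/\Lambda_m|^{1/2}$.

Discard the temporary steps. Append instead one free step of size $\delta^2$, independent of $\mathcal F$, and include it in $Z$. Then (8) still holds, and the payoff is at least $\eta-\Gamma_j\delta^2$. Put
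$$F'=F+Z+W,\quad \tau'=\tau+t,\quad z_m'=z_m+Y_m,\quad z_m''=z_m'+Wx_m.$$
Applying (3) to the last step gives
$$\mathbb EU(z_m'),\ \mathbb EU(z_m'')\le\min(1,\delta^{-1}\Lambda_m^{-1/2}).\tag{9}$$

**The effect of $W$ on $D_j$.** Set
$$d_m=\min\big(2|Wx_m|,\ U(z_m')+U(z_m'')\big),$$
$$\Sigma=\sum\nu_m\theta_{m,j}(\tau_m')d_m,\qquad V=\sum\nu_m\theta_{m,j}(\tau_m')U(z_m'').$$
We claim that, for every outcome,
$$D_j(F',\tau')\le D_j(F+Z,\tau')+\Sigma+C\sqrt{V\Sigma}.\tag{10}$$

Fix the outcome, and consider a scheme with nonnegative payoff at $(F',\tau')$. Its price is at most $V/c_j\le80V$. Run it from $(F+Z,\tau')$ instead. The price is unchanged, and $G_j$ decreases by at most $\Sigma$.

Let $\iota_m$ be this scheme's random increment of $\theta_{m,j}$. By (4), $\sum\nu_m\mathbb E\iota_m^2\le80V$. The Lipschitz bound for $U$ and the first inequality in Lemma 5(i) show that $I_j$ increases by at most
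$$\sum\nu_m(\mathbb E\iota_m^2)^{1/2}\min(|Wx_m|,U(z_m'))\le(80V)^{1/2}\Big(\sum\nu_md_m^2\Big)^{1/2}.$$
Since $d_m\le2$ and $\theta_{m,j}\ge1$, this proves (10).

**Averaging.** We have $\mathbb Ed_m\le2\varepsilon_m\Lambda_m^{1/2}$. Taking weighted geometric means of this bound and those in (9) gives
$$\mathbb Ed_m\le2\delta^{-3/4}\varepsilon_m^{1/4}\Lambda_m^{-1/4},\qquad \mathbb EU(z_m'')\le\delta^{-1/2}\Lambda_m^{-1/4}.$$
Moreover,
$$\theta_{m,j}(\tau_m')\le\ell_m^{1/8}(1+\tau_m+\bar t_m)^{1/4},\qquad \sum\nu_m(1+\tau_m+\bar t_m)\le3.$$
Hölder's inequality with exponents $2,4,4$, together with (2) and (8), yields
$$\mathbb E\Sigma\le C\delta^{11/2},\qquad \mathbb EV\le C\delta^{-1/2}.$$
By (6), (8) and (10),
$$\mathbb E\big[D_j(F',\tau')+\delta^{0.99}\|F'-F\|\big]\le D_j(F,\tau)-\eta+C\Gamma_j\delta^2+C\delta^{0.99+1/12}.$$
For large $j_0$, the last two terms total at most $\eta/2$. Choose an outcome at which the bracket is at most its mean. ∎

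## 6. Cheap schemes suffice

**Proposition 7.** Suppose that, at some state, $D_j\le\delta$ and every cheap scheme has $\pi_j\le\eta$. Then $D_{j+1}\le\delta_{j+1}$ at that state.

*Proof.* Write
$$\theta_m=\theta_{m,j}(\tau_m),\quad \rho_m=(1+|z_m|^2)^{1/2},\quad w_m=\nu_m\theta_mU(z_m),\quad T=\Gamma_{j+1}.$$
For any scheme, define
$$R_m=\frac{Q_m}{\rho_m^2}+\frac{t_m}{\theta_m},\qquad \alpha_m=\mathbb E\min(1,R_m),\qquad A=\sum w_m\alpha_m.$$

### Step 1. A bound for all schemes

Every scheme satisfies
$$G_j\le CA,\qquad A\le C(P_j+\eta).\tag{11}$$
Lemma 5 gives the first inequality. It also gives $A\le CG_j+P_j$, while $G_j\le\pi_j+2P_j$.

Suppose first that the instructions are deterministic. If $P_j\le\delta^{1/3}$, the scheme is cheap, so $\pi_j\le\eta$. Otherwise $\pi_j\le\delta\le P_j$. In both cases the second inequality follows.

For a general scheme, $A$ and $P_j$ are expectations of functions of the list of instructions alone. So (11) follows by averaging over that list.

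### Step 2. A common approximation to both payoffs

Let $M=\{m:\ell_m\le T\}$, and put
$$\Theta_m(k)=(\ell_m+\tau_m+\min(k,j^4))^{1/16}-(\ell_m+\tau_m)^{1/16}.$$
This function is nondecreasing and subadditive, and $0\le\Theta_m(k)\le\min(k,j)$. For $i\in\{j,j+1\}$,
$$0\le\theta_{m,i}(\tau_m+k)-\theta_{m,i}(\tau_m)-\Theta_m(k)\le j^{-3}k.\tag{12}$$
If $\ell_m\le\Gamma_j$, this follows by bounding the derivative for $k\ge j^4$. If $\ell_m>\Gamma_j$, the entire increment of $\theta_{m,i}$ is at most $\Gamma_j^{-7/8}k\le j^{-3}k$.

Take $\phi_m$ from Lemma 5(ii), with $z=z_m$ and $\varepsilon=j^{-8}$. Define
$$\Phi_m(y,k)=1-\Big(1+\frac{\Theta_m(k)}{\theta_m}\Big)\phi_m(y),\qquad J=\sum_{m\in M}w_m\,\mathbb E\Phi_m(Y_m/\rho_m,t_m).$$
Every scheme satisfies
$$\pi_{j+1}\le J-c_{j+1}P_{j+1}+Cj^{-3}(P_j+\eta),\tag{13}$$
$$J\le\pi_j+c_jP_j+Cj^{-3}(P_j+\eta).\tag{14}$$

To check this, replace $\phi_m(Y_m/\rho_m)$ in $J$ by $U(z_m+Y_m)/U(z_m)$. This changes $J$ by at most $Cj^{-3}A$. By (12), the result is within $j^{-3}P_j$ of the contribution of $M$ to $G_j-I_j$.

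The indices outside $M$ contribute at least $-j^{-3}P_j$ to $G_j-I_j$. With (11), this gives (14). For (13), use (11), (12), and $\theta_{m,j+1}\le\theta_{m,j}$, noting that $\theta_{m,j+1}\le2^{-j/8}\theta_{m,j}$ for $m\notin M$.

### Step 3. Approximate additivity

Split a scheme into two complementary subschemes. Fix $m$ and suppress it from the notation. For the $i$-th subscheme, write $(y_i,k_i)$ for $(Y_m/\rho_m,t_m)$, and write $R_i,\alpha_i$ for its values of $R_m,\alpha_m$. Put
$$\Delta=\Phi(y_1+y_2,k_1+k_2)-\Phi(y_1,k_1)-\Phi(y_2,k_2),\qquad u_i=(\mathbb ER_i^{3/2})^{1/3}.$$
We need three estimates:
$$|\mathbb E\Delta|\le j^C\sqrt{\alpha_1\alpha_2},\qquad |\mathbb E\Phi(y_i,k_i)|\le j^C\alpha_i;\tag{15}$$
$$|\mathbb E\Delta|\le j^Cu_1u_2(u_1+u_2)\qquad\text{if }k_1k_2=0\text{ almost surely};\tag{16}$$
$$|\mathbb E\Delta|\le j^C(\sqrt{\alpha_1}+\mathbb Ek_1)\,\mathbb ER_2\qquad\text{if }(y_1,k_1)\text{ and }(y_2,k_2)\text{ are independent}.\tag{17}$$

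They follow from the identity
$$\begin{aligned}
-\Delta={}&\big[\phi(y_1+y_2)-\phi(y_1)-\phi(y_2)+\phi(0)\big]\\
&+\frac{\Theta(k_1)}\theta\big[\phi(y_1+y_2)-\phi(y_1)\big]+\frac{\Theta(k_2)}\theta\big[\phi(y_1+y_2)-\phi(y_2)\big]\\
&+\frac{\Theta(k_1+k_2)-\Theta(k_1)-\Theta(k_2)}\theta\,\phi(y_1+y_2).
\end{aligned}$$
Here $\phi$ and its first three derivatives are bounded by $j^C$, and $\Theta(k_i)/\theta\le j\min(1,R_i)$. The last numerator has absolute value at most $\min_i\Theta(k_i)$.

*Proof of (15).* The first bracket is bounded by $j^C\min(1,|y_1|)\min(1,|y_2|)$. The next two are bounded by $j^C\min(1,|y_2|)$ and $j^C\min(1,|y_1|)$, respectively. Apply Cauchy–Schwarz and Lemma 5(i) to the four terms. The bound for $\mathbb E\Phi$ follows from both parts of Lemma 5.

*Proof of (16).* The fourth term vanishes. The first equals
$$\nabla^2\phi(0)(y_1,y_2)+O\big(j^C|y_1||y_2|(|y_1|+|y_2|)\big).$$
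The bilinear term has mean zero, because the two martingales never move at the same step. The middle terms are bounded by $j^C(R_1|y_2|+R_2|y_1|)$. Now use Hölder's inequality and the Burkholder–Davis–Gundy inequality $\|y_i\|_3\le Cu_i$.

*Proof of (17).* Condition on $(y_1,k_1)$, and use $\mathbb Ey_2=0$ and $\mathbb E|y_2|^2\le3\mathbb ER_2$. Taylor expansion in $y_2$ bounds the conditional means of the first two terms by
$$j^C\min(1,|y_1|)\,\mathbb ER_2\qquad\text{and}\qquad j^Ck_1\,\mathbb ER_2.$$
The third and fourth terms satisfy these respective bounds directly. Average and apply Lemma 5(i).

### Step 4. Removing free steps and heavy repetition

Let $\mathcal S$ be a scheme with $\pi_{j+1}(\mathcal S)\ge0$, and put $P=P_{j+1}(\mathcal S)$. Since $c_{j+1}-c_j\ge1/(2j^2)$, inequalities (13) and (14) imply
$$P\le Cj^2\delta.\tag{18}$$
Call a quantity *negligible* if its absolute value is at most $Cj^{-3}P+j^C\eta$.

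Let $\mathcal S_0$ retain the first $T$ uses of each index and no free steps. Let $\mathcal S_\infty$ be the complementary subscheme. Comparing the price of each discarded step at the two levels gives
$$P_j(\mathcal S_\infty)\le(\Gamma_j/\Gamma_{j+1})^{1/16}P\le2^{-j/8}P.$$
Also $P_j(\mathcal S_0)\le P$. By (15),
$$|J(\mathcal S)-J(\mathcal S_0)|\le j^C\Big(A(\mathcal S_\infty)+\sqrt{A(\mathcal S_0)A(\mathcal S_\infty)}\Big).$$
By (11) and the arithmetic-geometric mean inequality, this is negligible.

### Step 5. Separating frequent and rare indices

Let $\omega_n$ be the probability that $\mathcal S_0$ uses $n$. For $\beta\in[\delta^{1/2},\delta^{1/4}]$, split $\mathcal S_0$ into $\mathcal S_1$, which keeps the indices with $\omega_n>\beta$, and $\mathcal S_2$, which keeps the others. We show that, for some $\beta$,
$$J(\mathcal S_0)-J(\mathcal S_1)-J(\mathcal S_2)\quad\text{is negligible}.\tag{19}$$

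Fix $m\in M$ and use the notation of Step 3, with $R$ and $\alpha$ referring to $\mathcal S_0$. Then
$$R=\sum_nr_nt_n,\qquad r_n=\frac{v_n(x_m)^2}{\rho_m^2}+\frac{\mathbf 1_{n=m}}{\theta_m},\qquad \sum_n r_n\le2T.$$
Thus $R\le2T^2$. Put $e=\sum r_n\omega_n$. We have
$$e\le\mathbb ER\le Te,\qquad \mathbb ER\le2T^2\alpha,\qquad u_i^3\le2T^2e.$$
There are two favorable cases.

- If $e\ge T^{36}\beta$, then $\mathbb ER_2\le2T^2\beta$, so $u_2^3\le4T^{-33}e$.
- If $e\le T^{-36}\beta$, then $R_1\le Te/\beta\le T^{-35}$, so $u_1^3\le T^{-16}e$.

The index $m$ is used by at most one of the two subschemes, so (16) applies. In either case it gives $|\mathbb E\Delta|\le j^CT^{-2}\alpha$. Otherwise, (15) gives $|\mathbb E\Delta|\le j^C\alpha$.

Choose $\log\beta$ uniformly in its allowed interval. For each $m$, the probability that neither favorable case occurs is at most
$$\frac{C\log T}{\log(1/\delta)}\le Cj^2\,1.01^{-j}.$$
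For large $j_0$, averaging therefore gives a $\beta$ for which the difference in (19) has absolute value at most $j^{-3}A(\mathcal S_0)$. By (11), this proves (19). Fix this $\beta$.

The scheme $\mathcal S_1$ is cheap, since (18) gives
$$T\sum_{\omega_n>\beta}\nu_n\le TP/\beta\le Cj^2T\delta^{1/2}\le\delta^{1/3}.$$
So (14) yields
$$J(\mathcal S_1)\le c_jP_j(\mathcal S_1)+\text{negligible}.\tag{20}$$

### Step 6. Repeating the rare part

Let $K=\lceil\delta^{-1/8}\rceil$, so that $K\beta\le2\delta^{1/8}$. Let $\mathcal S_2^K$ consist of $K$ independent copies of $\mathcal S_2$, run in succession.

Apply (17) each time a copy is added. For $m\in M$, the earlier copies together satisfy $\alpha_1\le2KT^2\beta$ and $\mathbb Ek_1\le KT\beta$. The new copy satisfies $\mathbb ER_2\le2T^2\alpha_m(\mathcal S_2)$. Hence
$$|J(\mathcal S_2^K)-KJ(\mathcal S_2)|\le Kj^CT^3\delta^{1/16}A(\mathcal S_2)\le Kj^{-3}A(\mathcal S_2).$$

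A given index has been used in earlier copies with probability at most $K\beta$, independently of the new copy. Earlier use multiplies the price of its new steps by at most $\Gamma_j^{1/16}\le T$. Therefore
$$P_j(\mathcal S_2^K)\le K(1+TK\beta)P_j(\mathcal S_2)\le K(1+j^{-3})P_j(\mathcal S_2).$$
Apply (14) to $\mathcal S_2^K$, use $\pi_j(\mathcal S_2^K)\le D_j\le\delta$, and divide by $K$. This gives
$$J(\mathcal S_2)\le\delta^{9/8}+c_jP_j(\mathcal S_2)+\text{negligible}.\tag{21}$$

Finally, $P_j(\mathcal S_1)+P_j(\mathcal S_2)=P_j(\mathcal S_0)\le P$. Combining (13), Step 4 and (19)–(21), we obtain
$$\pi_{j+1}(\mathcal S)\le\delta^{9/8}+j^C\delta^{1.02}-\Big(\frac1{2j^2}-\frac C{j^3}\Big)P\le\delta^{1.01}$$
when $j_0$ is large. Since $\mathcal S$ was an arbitrary scheme with nonnegative payoff, $D_{j+1}\le\delta_{j+1}$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** We prove $(\star)$. Choose $j_0$ so that Propositions 6 and 7 hold for all $j\ge j_0$, and so that
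$$\sum_{j\ge j_0}\big(\delta_j^{0.01}+2\delta_j^{1/3-0.02}\big)\le1.\tag{22}$$
This choice does not depend on $N$ or $\sigma$.

Start with $\tau=0$ and $F=f_0(\cdot)g$, where $g$ is a standard Gaussian vector. By (2)–(5), $\mathbb ED_{j_0}\le C\sigma$, while $\mathbb E\|F\|\le2$. If $\sigma$ is a sufficiently small constant, some outcome has
$$\|F\|\le6,\qquad D_{j_0}\le\delta_{j_0}.$$

Suppose we enter level $j$ with $D_j\le\delta_j$. Apply Proposition 6 as long as some cheap scheme has payoff greater than $\delta_j^{1.02}$. Since $D_j\ge0$, there are at most $2\delta_j^{-0.02}$ applications.

Summing the inequalities in Proposition 6 shows that, during this level, $F$ moves by at most $\delta_j^{0.01}$ in norm. The sum $\sum\nu_n\tau_n$ increases by at most $2\delta_j^{1/3-0.02}$. By (22), we always have $\|F\|\le7$ and $\sum\nu_n\tau_n\le1$, so every application is legitimate.

When no such cheap scheme remains, Proposition 7 gives $D_{j+1}\le\delta_{j+1}$, and we enter the next level. After finitely many levels, $D_j<\min_m\nu_m/40$. By (7), $|Fx_m-b_m|>1/4$ for every $m$. ∎

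**Proof of Theorem 2.**

1. Suppose $\sum\|x_n\|^{-q'}<\infty$ and $y\notin\{x_n\}$. Since $\|x_n\|\to\infty$, we also have $\sum\|x_n-y\|^{-q'}<\infty$. Theorem 1 with $b_n=0$ gives a weak neighborhood $\{x:|F(x-y)|<1\}$ of $y$ that contains no $x_n$.

2. Talagrand's theorem [11] states that, for $q>2$, a space has cotype $q$ if its identity operator is $(q,1)$-summing. Thus, if $X$ does not have cotype $q$, there are nonzero $y_n$ with $\sum\|y_n\|^q=\infty$ and $\sum|f(y_n)|<\infty$ for all $f\in X^*$.

   Choose a positive sequence $(w_n)\in\ell_{q'}$ with $\sum w_n\|y_n\|=\infty$, and put $x_n=y_n/(w_n\|y_n\|)$. Then $\sum\|x_n\|^{-q'}<\infty$. For any $f_1,\dots,f_k\in X^*$,
   $$\sum_nw_n\|y_n\|\sum_{i\le k}|f_i(x_n)|<\infty,$$
   so $\liminf_n\sum_{i\le k}|f_i(x_n)|=0$. Hence $0$ is a weak cluster point, and $(W_{q'})$ fails. The other implication is part 1.

3. The Maurey–Pisier theorem [7] says that $\ell_{q_X}$ is finitely representable in $X$. By Kadets' result quoted in §1, $\sum a_n^{-q_X'}=\infty$ implies acceptability. The converse is part 1.

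4. As in part 3, the sequence $a_n=n^{1/q_X'}$ is always acceptable. So $(W_p)$ fails for $p>q_X'$. If $q_X<\infty$, part 1 gives $(W_p)$ for $1<p<q_X'$. If $q_X=\infty$, use the known property $(W_1)$. ∎

**Remark.** One real functional does not suffice in Theorem 1, even in the Euclidean plane with $b_n=0$. For $N$ vectors of norm $N^{1/p}$ along equally spaced lines, every functional satisfies $\min_n|f(x_n)|\le\pi N^{1/p-1}\|f\|$. I do not know whether two functionals always suffice.
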